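\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\NNd}{\NN^{\diamondsuit}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\newtheorem{ex}[thr]{Example}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\title{A short proof of reluctant synchrony breaking\\ in augmented hypernetworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von der Gracht, Nijholt and Rink showed that two nodes of an augmented hypernetwork generically separate at a high, explicitly known order in the bifurcation parameter. We give a short, self-contained proof of their theorem, in which one exact factorisation and the mean value theorem replace an induction over fractional power series. The proof gives the leading coefficients and shows that the exceptional response functions lie in three hyperplanes. It also corrects the stated growth rate of the individual nodes, which is wrong for certain branches.
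\end{abstract}

\section{Introduction}
Interactions that involve three or more units at once can change the way in which a network synchronises; see \cite{BGHS} for a survey. The coupled cell formalism of Golubitsky, Stewart and Field \cite{GS,Field} has been extended to such interactions by Aguiar, Bick and Dias \cite{ABD} and by von der Gracht, Nijholt and Rink \cite{GNR1}. The latter authors introduced \emph{augmented hypernetworks}, in which two nodes $y_0,y_1$ are driven by a core $x_0,\dots,x_k$. They observed numerically that a steady state branch of such a system can be tangent to $\{y_0=y_1\}$ without lying in it, and named this \emph{reluctant synchrony breaking}.

The explanation is the main result of \cite{GNR2}, Theorem~4.2 there. (All statements and numbers quoted from \cite{GNR2} refer to its arXiv version.) If the core has a branch with $x_i-x_j\sim\la^{p_{i,j}}$, then generically $y_0-y_1\sim\la^{\bar p}$, where $\bar p=\sum_{i>j}p_{i,j}$. The theorem also gives the order of $y_0$ and $y_1$ themselves, and a stability criterion. Its proof, the only one we know of, enlarges the set of exponents of the branch until it is closed under truncated addition, and compares the expansions of $y_0$ and $y_1$ by induction over this set. It then obtains genericity by viewing the first surviving coefficient as a polynomial in the Taylor coefficients of the response function.

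We show that the expansions of $y_0$ and $y_1$ are not needed. The equations $f_0=0$ and $f_1=0$ for the two nodes satisfy an exact identity
\[
f_0-f_1=S\cdot\Delta,\qquad \Delta(x)=\prod_{i>j}(x_i-x_j),
\]
with $S$ smooth. So $y_1$ solves the equation for $y_0$ up to an error $S\Delta$, and by the mean value theorem $y_0-y_1$ is this error divided by minus the slope of $f_0$. The number $S(0)$ is linear in the response function, so genericity is settled by one example.

One clause of the theorem in \cite{GNR2} cannot be proved as it stands, because it is false for some branches. It asserts that $y_0,y_1\sim\la^{\hat p}$, where $\hat p$ is the smallest of $1$ and the orders of the $x_i$. This fails precisely when $\hat p<1$ and the terms of order $\hat p$ cancel in $x_0+\dots+x_k$. We prove the clause for all other branches and find the correct exponent for these. All remaining assertions, including the tangency, are proved for every branch.

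The ingredients are not new. That $f_0=f_1$ when two core nodes agree, and the resulting factorisation for polynomials, are Lemmas~5.5 and~5.6 of \cite{GNR1}. The polynomial with which we test $S(0)\neq0$ is the one used in \cite{GNR1,GNR2}. Division of a smooth function by $\Delta$ is an iteration of Hadamard's lemma, found for instance in the proof of \cite[Theorem~4]{Hutter}. Our stability lemma is a standard fact about triangular systems \cite{Vid}. What we add is the observation that dividing \emph{before} solving removes the induction. Each ingredient is proved below.

\medskip
\noindent{\it Structure of the article.} Section~\ref{sec:first} shows the mechanism, and the need for the correction, in an example. Section~\ref{sec:prelim} recalls the equations of an augmented hypernetwork. The theorem is stated and proved in Section~\ref{sec:main}, and applied in Section~\ref{sec:more}. Section~\ref{sec:disc} contains closing comments.

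\section{A first example}\label{sec:first}
Example~5.1 of \cite{GNR2} is the system
\begin{equation}\label{eq:first}
\begin{aligned}
\dot x_0&=G(x_0,x_1;\la),\qquad \dot x_1=G(x_1,x_0;\la),\qquad \dot x_2=G(x_2,x_2;\la),\\
\dot y_0&=F(y_0,(x_0,x_1),(x_1,x_2),(x_2,x_0);\la),\\
\dot y_1&=F(y_1,(x_0,x_2),(x_1,x_0),(x_2,x_1);\la),
\end{aligned}
\end{equation}
with $G(X_0,X_1;\la)=-X_0-X_1+\la X_0-X_0^3$. Here $F$ vanishes at the origin and is symmetric in its three bracketed arguments. The core has the steady states $x(\la)=(\la^{1/2},-\la^{1/2},0)$, for which $\bar p=3/2$ and $\hat p=1/2$. If
\[
F(Y,(X_0,X_1),(X_2,X_3),(X_4,X_5);\la)=-Y+\la+X_0X_1^2+X_2X_3^2+X_4X_5^2,
\]
then the steady state values are $y_0=\la+\la^{3/2}$ and $y_1=\la-\la^{3/2}$. Their difference is exactly $\Delta(x(\la))=2\la^{3/2}$.

Here $y_0$ and $y_1$ have order $1$ rather than $\hat p$, and this is not due to the choice of $F$. By symmetry, the linear part of any $F$ contributes to \eqref{eq:first} a multiple of $x_0+x_1+x_2$, which is zero on the branch. With $a=\partial F/\partial Y(0)$, the steady state equations therefore read $ay_\nu=\cO(y_\nu^2+\la)$ for $\nu=0,1$. Whenever $a\neq0$, every solution that tends to $0$ is thus $\cO(\la)$, and cannot have order $1/2$.

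\section{Preliminaries}\label{sec:prelim}
We refer to \cite{GNR1} for hypernetworks in general; only the form of the equations below will be used. Let $S_{k+1}$ be the group of permutations of $\{0,\dots,k\}$. Write $\sgn\sigma=0$ for even and $\sgn\sigma=1$ for odd $\sigma$, and let $S_{k+1}^\nu=\{\sigma:\sgn\sigma=\nu\}$.

\begin{defi}[{\cite[Definition 5.1]{GNR1}}]
Let $\NN$ be a hypernetwork whose nodes $v_0,\dots,v_k$, $k\geq2$, have a common type. The \emph{augmented hypernetwork} $\NNd$ with \emph{core} $\NN$ has two further nodes $w_0,w_1$ of one new type, each with a self-loop. For every $\sigma\in S_{k+1}$ it also has a hyperedge from $(v_{\sigma(1)},\dots,v_{\sigma(k)})$ to $w_{\sgn\sigma}$, and these hyperedges share one new type.
\end{defi}

\noindent As in \cite[Theorem 4.2]{GNR2}, each node has phase space $\R$. Put ${\bf x}_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(k)})$. A one-parameter family of admissible ODEs for $\NNd$ has the form
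\begin{equation}\label{eq:system}
\dot x=g(x;\la),\qquad
\dot y_\nu=f_\nu(y_\nu,x;\la):=F\big(y_\nu,({\bf x}_\sigma)_{\sigma\in S_{k+1}^\nu};\la\big),\quad \nu=0,1,
\end{equation}
where $g$ is a smooth family of admissible vector fields for $\NN$. The \emph{response function} $F(Y,({\bf X}_\sigma)_\sigma;\la)$ is smooth and invariant under all permutations of its $(k+1)!/2$ arguments ${\bf X}_\sigma=(X_{\sigma,1},\dots,X_{\sigma,k})$. Since the bifurcation takes place at the origin, we require $F(0)=0$. These functions $F$ form a vector space $\cF$.

For $\tau\in S_{k+1}$, let $x^\tau=(x_{\tau(0)},\dots,x_{\tau(k)})$. Substituting $x^\tau$ for $x$ turns ${\bf x}_\sigma$ into ${\bf x}_{\tau\sigma}$, and $\tau S_{k+1}^0=S_{k+1}^{\sgn\tau}$. The invariance of $F$ therefore gives
\begin{equation}\label{eq:sym}
f_0(y,x^\tau;\la)=f_{\sgn\tau}(y,x;\la).
\end{equation}

\section{Reluctant synchrony-breaking}\label{sec:main}
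Branches are considered for small $\la>0$. The letter $\delta$ denotes a positive number that may decrease from line to line, and $X\sim\la^p$ means that $X=(A+\cO(\la^\delta))\la^p$ with $A\neq0$. The next definition collects the hypotheses of \cite{GNR2}.

\begin{defi}
A branch $x(\la)$ of zeros of $g$ is \emph{fully synchrony-breaking} if for all $i>j$ we have $x_i(\la)-x_j(\la)\sim\la^{p_{i,j}}$ with $p_{i,j}>0$. Its \emph{order of asynchrony} is $\bar p=\sum_{i>j}p_{i,j}$. It is further assumed that
\begin{equation}\label{eq:ansatz}
x_i(\la)=\sum_{p\in\Upsilon}A_{i,p}\la^p+\cO(\la^{\bar p+\delta})
\end{equation}
for a finite set $\Upsilon\subset(0,\bar p\,]$.
\end{defi}

\noindent Let $s$ be the least $p$ for which some $A_{i,p}$ is nonzero. Let $r$ be the least $p$ with $\sum_iA_{i,p}\neq0$, or $r=\infty$ if there is none. Thus $s$ is the order of $|x(\la)|$, and $r\geq s$ is the order of $\sum_ix_i(\la)$ if it is finite. Set
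\[
\hat p=\min(1,s),\qquad q=\min(1,r,2s).
\]
Then $q=\hat p$ unless $s<1$ and $r>s$. As $\bar p$ is a sum of at least three numbers $p_{i,j}\geq s$, we always have
\begin{equation}\label{eq:orders}
\hat p\leq q\leq 2s<3s\leq\bar p.
\end{equation}
Multiplying the differences $x_i-x_j$ shows that, for some $D\neq0$,
\begin{equation}\label{eq:Delta}
\Delta(x(\la))=(D+\cO(\la^\delta))\la^{\bar p}.
\end{equation}

\begin{thr}\label{thm:main}
Let $x(\la)$ be a fully synchrony-breaking branch of the core of $\NNd$. There are nonzero linear functionals $a=\partial F/\partial Y(0)$, $b$ and $c$ on $\cF$, depending only on the Taylor coefficients of $F$ at $0$ of degree at most $k(k+1)/2$, with the following property. If $abc\neq0$, and hence for generic $F$, system \eqref{eq:system} has a steady state branch $z(\la)=(x(\la),y_0(\la),y_1(\la))$ with
\begin{equation}\label{eq:main}
y_0-y_1=\Big(-\frac{cD}{a}+\cO(\la^\delta)\Big)\la^{\bar p}
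\qquad\text{and}\qquad
y_\nu=\Big(-\frac ba+\cO(\la^\delta)\Big)\la^{q}.
\end{equation}
In particular $y_0-y_1\sim\la^{\bar p}$, while $y_0,y_1\sim\la^q$ with $q<\bar p$. For small $\la>0$, the equilibrium $z(\la)$ is asymptotically stable if and only if $x(\la)$ is asymptotically stable for the core and $a<0$.
\end{thr}

\noindent The condition $abc\neq0$ removes three hyperplanes from a finite-dimensional space of Taylor polynomials, leaving an open and dense set of full measure.

\begin{remk}
When $q=\hat p$, Theorem~\ref{thm:main} contains \cite[Theorem~4.2]{GNR2} as stated there. When $q>\hat p$, the proof below gives $y_\nu=\cO(\la^q)$ for every $F$ with $a\neq0$. The exponent $\hat p$ must then be replaced by $q$.
\end{remk}

\noindent We use two elementary lemmas. The second serves only for the stability statement.

\begin{lem}\label{lem:divide}
A smooth function $h(y,x;\la)$ that vanishes whenever two coordinates of $x$ agree can be written as $h=S\Delta$ with $S(y,x;\la)$ smooth.
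\end{lem}

\begin{proof}
Fix $i>j$ and let $e_i$ be the $i$-th unit vector. Since $h=0$ on $\{x_i=x_j\}$,
\[
h(y,x;\la)=(x_i-x_j)\int_0^1\frac{\partial h}{\partial x_i}\big(y,\,x-t(x_i-x_j)e_i;\la\big)\,dt.
\]
The integral is a smooth function. On each of the other hyperplanes $\{x_{i'}=x_{j'}\}$ it vanishes at the points with $x_i\neq x_j$, and hence everywhere by continuity. So the remaining factors of $\Delta$ can be divided out in the same way, one after another.
\end{proof}

\begin{lem}\label{lem:stable}
Fix $\la$, and let $(x^*,y_0^*,y_1^*)$ be an equilibrium of \eqref{eq:system} at which both numbers $a_\nu=\partial f_\nu/\partial y$ are nonzero. It is asymptotically stable if and only if $x^*$ is asymptotically stable for the core and $a_0,a_1<0$.
\end{lem}

\begin{proof}
Translate the equilibrium to the origin and suppress $\la$. If the origin is asymptotically stable, then so is $x=0$, because the solutions of the core are the $x$-components of the full solutions. Moreover $a_\nu<0$, since the $y_\nu$-axis is invariant and $0$ would repel along it if $a_\nu>0$.

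Conversely, suppose that $x=0$ is asymptotically stable and $a_0,a_1<0$. Choose a ball about the origin on which $\partial f_\nu/\partial y\leq-\mu<0$ and $|f_\nu(0,x)|\leq L|x|$. While a solution is in this ball, $\dot y_\nu=\kappa_\nu(t)y_\nu+f_\nu(0,x)$ with $\kappa_\nu(t)\leq-\mu$, so that
\[
|y_\nu(t)|\leq e^{-\mu t}|y_\nu(0)|+L\int_0^te^{-\mu(t-t')}|x(t')|\,dt'.
\]
The right side is at most $|y_\nu(0)|+(L/\mu)\sup_{t\geq0}|x(t)|$, which is arbitrarily small for small initial data. Such solutions therefore never leave the ball, and the origin is stable. The right side also tends to $0$, because $x(t)$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a\neq0$; note that $a=1$ for $F=Y$. The implicit function theorem solves $f_\nu(y_\nu,x;\la)=0$ near the origin for $y_\nu$ as a smooth function of $(x,\la)$. Inserting $x(\la)$ gives the branch $z(\la)$, with $y_\nu(\la)=\cO(\la^\delta)$. Along it, $\partial f_\nu/\partial y\to a$, so the stability statement follows from Lemma~\ref{lem:stable}. Since $y_0$ is a zero of $f_0$, the mean value theorem gives
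\begin{equation}\label{eq:mvt}
y_0(\la)-u=-\frac{f_0(u,x(\la);\la)}{a+\cO(\la^\delta)}\qquad\text{for any } u=u(\la)=\cO(\la^\delta).
\end{equation}
The two formulas in \eqref{eq:main} come from the choices $u=y_1$ and $u=0$.

\medskip
\noindent\emph{The choice $u=y_1$.} If $x_i=x_j$ with $i\ne j$, then \eqref{eq:sym} with $\tau=(i\ j)$ shows that $f_0=f_1$. By Lemma~\ref{lem:divide}, $f_0-f_1=S\Delta$ with $S$ smooth. Put $c=S(0)$. As $y_1$ is a zero of $f_1$,
\[
f_0(y_1,x(\la);\la)=S(y_1,x(\la);\la)\,\Delta(x(\la))=(cD+\cO(\la^\delta))\la^{\bar p}
\]
by \eqref{eq:Delta}. With \eqref{eq:mvt}, this is the first formula.

The polynomial $\Delta$ is homogeneous and contains $x_1x_2^2\cdots x_k^k$ with coefficient $1$. Hence $c$ is the Taylor coefficient of this monomial in $f_0-f_1$, and is linear in $F$. For $F=\sum_\sigma X_{\sigma,1}X_{\sigma,2}^2\cdots X_{\sigma,k}^k$ the monomial arises only from the identity permutation, so that $c=1$.

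\medskip
\noindent\emph{The choice $u=0$.} By \eqref{eq:sym}, $f_0$ is invariant under even permutations of $x$. These act transitively on the coordinates because $k\geq2$. Taylor's formula thus takes the form
\[
f_0(0,x;\la)=\alpha\la+\beta\sum_ix_i+Q(x)+\cO(\la^2+\la|x|+|x|^3),
\]
with $Q$ a quadratic form. On the branch, the remainder is $\cO(\la^{q+\delta})$, and each of $\la$, $\sum_ix_i$ and $x_ix_j$ is a constant (possibly zero) times $\la^q$, up to $\cO(\la^{q+\delta})$. Therefore
\[
f_0(0,x(\la);\la)=(b+\cO(\la^\delta))\la^q,
\]
where $b$ is a fixed linear combination of $\alpha$, $\beta$ and the coefficients of $Q$. With \eqref{eq:mvt}, this is the second formula for $y_0$. It holds for $y_1$ as well, by the first formula and $q<\bar p$.

Finally, for $F=\la$, $F=\sum_\sigma X_{\sigma,1}$ and $F=\sum_\sigma X_{\sigma,1}^2$, the function $f_0$ is a positive multiple of $\la$, $\sum_ix_i$ and $\sum_ix_i^2$, respectively. The first has order $q$ on the branch if $q=1$, the second if $q=r$, and the third if $q=2s$. So $b\neq0$ for one of them.
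\end{proof}

\section{More examples}\label{sec:more}
\begin{ex}
The system simulated in \cite[Section 2]{GNR2} has the core
\[
\dot x_0=G(x_0,x_0,x_0;\la),\quad \dot x_1=G(x_1,x_1,x_0;\la),\quad \dot x_2=G(x_2,x_1,x_2;\la),
\]
with $G=-X_0+X_1-X_2+8\la X_0+4X_0^2$, and the response function
\[
F=-5Y+14\la-\sum_\sigma h(10X_{\sigma,1}-12X_{\sigma,2}),\qquad h(t)=\sin t+\cos t-1.
\]
The core has the branch $x(\la)=(0,-2\la,-\la+\cO(\la^2))$, for which $\bar p=3$, $D=2$ and $q=\hat p=1$. The linear terms of $F$ give $a=-5$ and $b=14-6=8$. The coefficient of $x_1x_2^2$ is $720$ in $f_0$ and $-600$ in $f_1$, so $c=1320$. This particular $F$ is therefore generic, and to leading order $y_\nu=\frac85\la$ and $y_0-y_1=528\la^3$.
\end{ex}

\begin{ex}
Each of the three numbers in $q=\min(1,r,2s)$ can be the only minimiser. In Section~\ref{sec:first} we have $q=1=2s$, and in the previous example $q=1=r$. A branch with $s>1$ has $q=1<\min(r,2s)$. In \cite[Example~5.3]{GNR2}, a single core node has the lowest order $1/4$, so $q=r=\hat p=1/4$. If $X_0^3$ is replaced by $X_0^5$ in the function $G$ of Section~\ref{sec:first}, the branch becomes $(\la^{1/4},-\la^{1/4},0)$. Then $q=2s=1/2$, which lies strictly between $\hat p=1/4$ and $\bar p=3/4$.
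\end{ex}

\section{Discussion}\label{sec:disc}
The expansion \eqref{eq:ansatz} is needed only to express the result in powers of $\la$. For $a\neq0$, the step $u=y_1$ applies to every steady state near the origin, and gives
\[
y_0-y_1=\Big(-\frac ca+\cO(|x|+|\la|)\Big)\prod_{i>j}(x_i-x_j).
\]
If $c\neq0$, the distance between the two added nodes is thus comparable to the product of all distances within the core, and the formula for $\bar p$ records that orders add under multiplication. No property of $g$ other than smoothness was used. The argument therefore also covers the variant in \cite{GNR2} in which $w_0$ and $w_1$ are attached to only some of the nodes of the core.

\end{document}
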